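\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\len}{length}

\newcommand{\ko}{{\mathcal O}}
\newcommand{\ke}{{\mathcal E}}
\newcommand{\kf}{{\mathcal F}}
\newcommand{\kg}{{\mathcal G}}
\newcommand{\kj}{{\mathcal J}}
\newcommand{\kk}{{\mathcal K}}
\newcommand{\kw}{{\mathcal W}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\HH}{{\mathrm H}}
\newcommand{\A}{{\mathbb A}}
\newcommand{\Gm}{{\mathbb G}_m}
\newcommand{\Fp}{\overline{\mathbb F}_p}
\renewcommand{\P}{{\mathbb P}}

\newtheorem{sub}{}[section]

\begin{document}

\title[Principal bundles with solvable isotropy]{A Hartshorne type splitting
theorem for principal bundles with solvable isotropy}
\author{Claude}
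\date{Autonomous unpublished manuscript}

\begin{abstract}
Suppose that a principal $G$-bundle over $\P_n$ has an equivariant map to a
smooth $G$-variety which meets only orbits of codimension at most $c$ with
solvable isotropy. We prove that the bundle is split as soon as $n\geq 2c+2$.
This holds for all linear algebraic groups and in every characteristic, with no
assumption on Chern classes, stability or cohomology. It is deduced from an
extension theorem for such bundles across closed subsets of codimension at
least $2c+3$ in smooth varieties.
\end{abstract}

\maketitle

Fix an algebraically closed field $k$ and a linear algebraic group $G$ over $k$.
As in \cite{BCT}, a principal $G$-bundle over $\P_n$ is said to be
\textit{split} when its structure group can be reduced to a torus. The
Babylonian tower theorems, proved for vector bundles in \cite{BV,Ty,Sa,CoT} and
for principal bundles in \cite{BCT}, force a bundle to split once $n$ exceeds a
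bound that grows with its numerical or cohomological invariants. One expects a
bound depending on $G$ alone; for $G=\GL_2$ this is Hartshorne's conjecture
\cite{Ha}. That conjecture is not settled here. We obtain a bound free of all
such invariants for every bundle which carries a field of tensors, or of other
geometric objects, having only solvable symmetry at each point.

Let $V$ be a smooth, locally closed, $G$-stable subvariety of the projective
space of a $G$-module. A \textit{$V$-field} on a principal $G$-bundle $\ke$ is a
section of the associated bundle $\ke(V)$ or, equivalently, a morphism
$\sigma:\ke\to V$ with $\sigma(eg)=g^{-1}\sigma(e)$. We call $\sigma$
\textit{solvable of level $\leq c$} if, for every geometric point $v$ of its
image,
\begin{enumerate}
\item[(a)] the orbit of $v$ has codimension at most $c$ in $V$;
\item[(b)] the identity component of the isotropy group scheme $G_v$ lies in a
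Borel subgroup of $G$.
\end{enumerate}
In characteristic $0$, condition (b) says that the Lie algebra of $G_v$ is
solvable. The orbit and the isotropy group may jump from point to point, and
$\sigma$ need not be transversal to the orbits.

\vskip3mm
{\bf Theorem 1:}\quad
\textit{Let $S$ be a smooth variety and $Z\subset S$ a closed subset of
codimension at least $2c+3$. Let $\ke$ be a principal $G$-bundle over
$S\setminus Z$ with a solvable $V$-field $\sigma$ of level $\leq c$. Then $\ke$
and $\sigma$ extend to $S$, and the extended field has the same image in $V$.}
\vskip3mm

When $V$ is a single orbit this is the purity of torsors under finite groups,
tori and unipotent groups, for which see \cite{SGA2}. Known criteria for a
vector bundle $E$ to extend across a puncture assume the vanishing of cohomology
of ${\mathcal E}nd(E)$, see \cite{HW,Ce}. The main point below is to prove such
a vanishing. Applied to the vertex of the cone over $\P_n$, Theorem 1 gives the
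following.

\vskip3mm
{\bf Theorem 2:}\quad
\textit{Let $\ke$ be a principal $G$-bundle over $\P_n$ with a solvable
$V$-field $\sigma$ of level $\leq c$. If $n\geq 2c+2$, then $\ke$ is split. More
precisely, there are a homomorphism $\lambda:\Gm\to G$ and a morphism
$f:\A^{n+1}\to V$ with $f(tx)=\lambda(t)f(x)$ such that $\ke$ is the quotient of
$(\A^{n+1}\setminus 0)\times G$ by the action $t(x,g)=(tx,\lambda(t)g)$, and
$\sigma(x,g)=g^{-1}f(x)$.}
\vskip3mm

Up to a factor of about $2$ the bound is best possible. Indeed, for connected
$G$ every bundle over $\P_n$ has a solvable field of level $\leq n$, namely the
identity map to $V=\ke$, while a split bundle has one of level $0$. Thus the
least level of a bundle is either $0$ or lies between $(n-1)/2$ and $n$.

\vskip3mm
{\bf Corollary 1:}\quad
\textit{a) Let $E$ be a vector bundle of rank $2$ on $\P_n$, let
$1\leq d\leq n/2$, and assume ${\rm char}(k)=0$ or ${\rm char}(k)>d$. If some
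twist of $S^dE$ has a section without zeros, then $E$ splits.}

\textit{b) Let ${\rm char}(k)=0$, let $W$ be a $G$-module and let $\ke$ be a
principal $G$-bundle over $\P_n$ with $n\geq 2\dim W+2$. If some twist of
$\ke(W)$ has a section whose isotropy Lie algebra is solvable at every geometric
point, then $\ke$ is split.}
\vskip3mm

For $d\geq n$, a section as in a) exists on every $E$. For $d=3$ a section
without zeros defines a triple cover of $\P_n$. If $k={\mathbb C}$ and this
cover is smooth, Lazarsfeld \cite{La} obtained the splitting already for
$n\geq4$.

\vskip3mm
{\bf Corollary 2:}\quad
\textit{Let ${\rm char}(k)=0$. Consider flat families $X\subset\P(E)$, where $E$
is a vector bundle of rank $r$, whose geometric fibres have Hilbert polynomial
$P$ and have stabilisers in $\PGL_r$ with solvable identity component. There is
a number $N=N(r,P)$ with the following properties.}

\textit{a) Such a family extends across any closed subset of codimension
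$\geq N$ in a smooth variety, and no new isomorphism type of fibre appears.}

\textit{b) Over $\P_n$, $n\geq N$, the bundle $E$ splits, and either the family
is constant or some fibre is stable under a subgroup $\Gm\subset\PGL_r$.}
\vskip3mm

The hypothesis holds for families of nondegenerate, connected, reduced curves
other than $\P_1$, whatever their singularities. The moduli problem need not be
separated.

The proof of Theorem 1 studies the locus $Y$ where $\sigma$ is most degenerate.
Along $Y$ everything is built from finitely many line bundles. In characteristic
$p$ this bounds the length of $\HH^1$ of a Frobenius pull-back by a multiple of
$q^c$, whereas that length is exactly $q^n$ times the original one. The use of
$Y$ is in the spirit of the higher ramification loci of Gaffney and Lazarsfeld
\cite{GL}. The passage to infinitesimal neighbourhoods follows Kempf \cite{Ke}
and Faltings' work on subvarieties with split normal bundle \cite{F2}. Counting
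lengths under Frobenius goes back to Peskine and Szpiro \cite{PS}; for its use
on local Picard groups see \cite{BdJ}.

\section{Some local cohomology}

In this section $S$ is a smooth variety of dimension $n\geq 2c+3$ and $s\in S$
is a closed point. We write $(R,\fm)$ for the henselisation of $\ko_{S,s}$ and
put $U=\Spec R\setminus\{\fm\}$.

\begin{sub}\label{top}{\bf Proposition:}\quad
Let $k=\Fp$. Let $Y_S\subset S\setminus\{s\}$ be a closed set which is locally
the zero set of $c$ functions, and assume that its inverse image $Y$ in $U$ is
not empty. Then $Y$ is connected and simply connected, and $\Pic(Y_1)$ is a
torsion group for every noetherian $k$-scheme $Y_1$ whose reduction is
$Y_{\rm red}$.
\end{sub}

The proof is postponed to Section \ref{ptop}.

\begin{sub}\label{finite}{\bf Lemma:}\quad
If $Q$ is a perfect complex on $U$ of Tor-amplitude in $[-c,0]$, then
$\HH^1(U,Q)$ has finite length over $R$.
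\end{sub}

\begin{proof}
As $U$ is quasi-affine, $Q$ is represented by a complex of vector bundles in
degrees $-c,\dots,0$. By local duality, $\HH^i$ of a vector bundle on $U$ has
finite length for $1\leq i\leq n-2$. Finally, $1+c\leq n-2$.
\end{proof}

\begin{sub}\label{inj}{\bf Lemma:}\quad
Let $I\subset\fm$ be an ideal whose minimal primes have height at most $c$, and
let $\kw$ be a vector bundle on $U$. Then
$\HH^1(U,\kw)\to\HH^1(U,\kw/I^j\kw)$ is injective for some $j$.
\end{sub}

\begin{proof}
We may assume $I\neq0$. A theorem of Faltings \cite{F1} states that, in a
regular local ring of dimension $n$ containing a field, the functors $\HH^i_I$
vanish for $i>n-\lfloor(n-1)/b\rfloor$, where $b$ is the largest height of a
minimal prime of $I$. Since $n-1\geq2b$, we get $\HH^{n-1}_I=0$.

Let $M=\Gamma(U,\kw)$, a finite $R$-module. By local duality the map in question
is the Matlis dual of
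\[
\Ext^{n-2}_R(M/I^jM,R)\longrightarrow\Ext^{n-2}_R(M,R),
\]
whose cokernel embeds in $\Ext^{n-2}_R(I^jM,R)$. The open set
$D=\Spec R\setminus V(I)$ lies in $U$, and Deligne's formula
\cite[Appendix]{RD} gives
\[
\varinjlim_j\Ext^{n-2}_R(I^jM,R)=\HH^{n-2}(D,\kw^\vee)=\HH^{n-1}_I(M^\vee)=0.
\]
The module $\Ext^{n-2}_R(M,R)$ is finitely generated, so its image in
$\Ext^{n-2}_R(I^jM,R)$ is zero for large $j$.
\end{proof}

Now let $G=\GL_r$, and let $\ke$ be a principal $G$-bundle over
$S\setminus\{s\}$ with a solvable $V$-field $\sigma$ of level $\leq c$. For a
$G$-stable subset $T\subset V$, we denote by $T_U$ the set of points of $U$ over
which $\sigma$ takes its values in $T$.

\begin{sub}\label{orbit}{\bf Lemma:}\quad
The image of $\sigma$ contains an orbit $O=Gv$, $v\in V(k)$, such that
$O_U\neq\emptyset$ and $(\overline O\setminus O)_U=\emptyset$.
\end{sub}

\begin{proof}
Choose a closed $G$-stable subset $T\subset V$ which is minimal subject to
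$T_U\neq\emptyset$, and give $Y=T_U$ its reduced structure. Since $G$ is
connected, $T$ is irreducible. By minimality, $Y=T'_U$ for every nonempty
$G$-stable open subset $T'\subset T$. Condition (a) shows that $T$ has
codimension at most $c$. Taking for $T'$ the smooth locus, we see that $Y$ is
locally the zero set of $c$ functions. Hence the normalisation $\Spec B$ of any
component of the closure of $Y$ in $\Spec R$ has dimension at least $n-c\geq2$.
As $R$ is henselian, $B$ is local, with residue field $k$.

Suppose that $T$ has no dense orbit. By Rosenlicht's theorem there is a
nonconstant invariant rational function $g$ on $T$. For each $a\in k$, the set
where $g$ is defined and different from $a$ is nonempty, open and $G$-stable.
So $g$ induces a regular function on $Y$, and all the $g-a$ are units on $Y$.
Since $B$ is normal of dimension $\geq2$, they are all units of $B$, which is
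absurd.

Thus $T$ has a dense orbit $O$, and $Y=O_U$. The image of $\sigma$ is
constructible and $G$-stable and it meets $O$, so it contains $O$.
\end{proof}

\section{Proof of Theorem 1}

We first treat the situation of Lemma \ref{orbit}, keeping its notation. After
shrinking $S$ around $s$ we may remove $\overline O\setminus O$ from $V$. Then
the following holds, with $O'=G/G_v^0$.

\vskip2mm
$(*)$\quad \textit{$O$ is a closed orbit of codimension at most $c$ in $V$, and
$Y=O_U$ is not empty. There is a finite \'etale equivariant cover $O'\to O$ by a
homogeneous space $O'$ which maps equivariantly to the variety of complete flags
in $k^r$.}
\vskip2mm

In \ref{linear} and \ref{free} we use only $(*)$, not the solvability of
$\sigma$ elsewhere. Note that Proposition \ref{top} applies to $Y$ when $k=\Fp$.

We restrict $\ke$ to $U$ and regard $\sigma$ as a section $U\to\ke(V)$. An
equivariant coherent sheaf $\kf$ on $V$ descends to a coherent sheaf $\kf_\ke$
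on the regular scheme $\ke(V)$. Put
\[
\Phi(\kf)={\rm L}\sigma^*\kf_\ke,\qquad h(\kf)=\len_R\HH^1(U,\Phi(\kf)).
\]
The functor $\Phi$ turns short exact sequences into triangles, so $h$ is
subadditive. It takes vector bundles to vector bundles.

\begin{sub}\label{linear}{\bf Lemma:}\quad
Let $k=\Fp$. There is a constant $C$ such that $h(\kf)\leq C\rk\kf$ for every
equivariant vector bundle $\kf$ on $O$, regarded as a sheaf on $V$.
\end{sub}

\begin{proof}
Let $i:\ke(O)\to\ke(V)$ be the inclusion and $\kk={\rm L}i^*\sigma_*\ko_U$. This
is a bounded complex on $\ke(O)$ with coherent cohomology supported on
$\sigma(Y)$. Hence it is the direct image of a bounded coherent complex $\kk_1$
on some closed subscheme $Y_1\subset\ke(O)$ with support $\sigma(Y)$, see
\cite[Lemma 7.40]{Ro}. Neither $Y_1$ nor $\kk_1$ depends on $\kf$. The
projection formulas for $\sigma$ and $i$ give
\[
\HH^1(U,\Phi(\kf))=\HH^1(\ke(O),\kf_\ke\otimes\kk)
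=\HH^1(Y_1,(\kf_\ke|Y_1)\otimes\kk_1).
\]

Write $O'=G/H$. By $(*)$ the group scheme $H$ lies in a Borel subgroup. So every
finite dimensional $H$-module has a complete flag of submodules, and the
character group of $H$ is finitely generated. By Proposition \ref{top}, the
finite \'etale cover $\ke(O')\to\ke(O)$ has a section over $Y_1$; we fix one. It
assigns to each character $\chi$ of $H$ a line bundle $L_\chi$ on $Y_1$, and
$\kf_\ke|Y_1$ is a successive extension of $\rk\kf$ bundles of this form. The
map $\chi\mapsto L_\chi$ is a homomorphism to the torsion group $\Pic(Y_1)$.
Therefore the $L_\chi$ fall into finitely many isomorphism classes.

It remains to see that each $\HH^1(Y_1,L_\chi\otimes\kk_1)$ has finite length.
The map $Y_1\to U$ is finite and a homeomorphism onto $Y$. So, locally on $U$,
the direct image of $L_\chi\otimes\kk_1$ is isomorphic to that of $\kk_1$, which
is $\Phi(\ko_O)$. This complex has Tor-amplitude in $[-c,0]$, because $i$ is a
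regular embedding of codimension at most $c$. Now Lemma \ref{finite} applies.
\end{proof}

\begin{sub}\label{free}{\bf Proposition:}\quad
For arbitrary $k$ and every equivariant vector bundle $\kg$ on $V$, the vector
bundle $\Phi(\kg)$ on $U$ is trivial.
\end{sub}

\begin{proof}
(I) Let $k=\Fp$ and $\kw=\Phi(\kg)$. We show first that $\HH^1(U,\kw)=0$.

Let $\kj$ be the ideal sheaf of $O$ in $V$, and let $I\subset R$ be an ideal
which induces on $U$ the ideal generated by $\sigma^*\kj_\ke$. Its minimal
primes are the generic points of $Y$, so they have height at most $c$. Choose
$j$ as in Lemma \ref{inj}.

Let $q=p^e$ and let $F$ denote the $e$-th power of the absolute Frobenius
morphism of any scheme. The bundle $F^*\kg$ is again equivariant, and
$\Phi(F^*\kg)=F^*\kw$. Since $R$ is regular, $F$ is flat on $\Spec R$ and
multiplies lengths by $q^n$. Flat base change shows that
\begin{equation}\label{exact}
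\len\HH^1(U,F^*\kw)=q^n\len\HH^1(U,\kw),
\end{equation}
and that the map
\begin{equation}\label{into}
\HH^1(U,F^*\kw)\longrightarrow\HH^1\bigl(U,F^*\kw/(I^j)^{[q]}F^*\kw\bigr)
\end{equation}
is injective.

If $I^j$ is generated by $m$ elements and $a=jm$, then
$I^{aq}\subset(I^j)^{[q]}$. Put $\kf_q=F^*\kg\otimes\ko_V/\kj^{aq}$. The complex
$\Phi(\kf_q)$ lies in degrees $\leq0$, and its cohomology sheaf in degree $0$ is
$F^*\kw/I^{aq}F^*\kw$. Hence \eqref{into} factors through
$\HH^1(U,\Phi(\kf_q))$. The sheaf $\kf_q$ has a filtration with quotients
$F^*\kg\otimes S^t(\kj/\kj^2)$, $0\leq t<aq$. These are equivariant vector
bundles on $O$, of total rank at most $(aq)^c\rk\kg$. From \eqref{exact} and
Lemma \ref{linear} we obtain
\[
q^n\len\HH^1(U,\kw)\ \leq\ h(\kf_q)\ \leq\ C\,(aq)^c\rk\kg .
\]
Here $C$ and $a$ do not depend on $q$, and $n>c$. Letting $q$ grow, we get
$\HH^1(U,\kw)=0$.

Applied to ${\mathcal E}nd(\kg)$, this yields $\HH^1(U,{\mathcal E}nd(\kw))=0$;
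that is, the endomorphism module of $\Gamma(U,\kw)$ has depth at least $3$. Over
a regular local ring this implies that $\kw$ is trivial, by the theorem of
Huneke and Wiegand \cite[Corollary 2.9]{HW}.

(II) Let $k$ be arbitrary, and take $S$ affine. The bundle $\Phi(\kg)$ comes
from a bundle on $S\setminus\{s\}$; let $M$ be the reflexive extension of the
latter to $S$. Suppose that $M$ is not free at $s$, so that
$\dim M\otimes k(s)>\rk\kg$. Choose an exact sequence
\[
0\to M\to\ko_S^{\,u}\to\ko_S^{\,w}\to Q\to0,
\]
and an irreducible curve $\Gamma\subset S$ through $s$ such that $\sigma$ takes
its values in $O$ over $\Gamma\setminus\{s\}$.

These objects, together with $\ke$, $V$, $\sigma$, $\kg$ and the varieties and
morphisms in $(*)$, have models over a finitely generated subring $A\subset k$.
After inverting a nonzero element of $A$, we may assume the following: $S$, $V$,
$O$ and $O'$ are smooth over $A$ with geometrically irreducible fibres;
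$O'\to O$ is finite \'etale; the orbit maps from $G$ onto $O$ and $O'$ are
surjective; $Q$ and $\Gamma$ are flat over $A$.

Now specialise along a homomorphism $A\to\Fp$. Condition $(*)$ is preserved, the
curve $\Gamma$ ensuring that $Y$ remains nonempty. The sequence stays exact, so
the specialised sheaf $M$ is reflexive. Its fibre at $s$ still has dimension
greater than $\rk\kg$. This contradicts (I).
\end{proof}

\begin{sub}\label{local}{\bf Lemma:}\quad
The bundle $\ke$ and the field $\sigma$ extend across $s$, and over $s$ the
field takes its values in $O$.
\end{sub}

\begin{proof}
Proposition \ref{free}, applied to $k^r\otimes\ko_V$, shows that $\ke$ extends.
We trivialise it near $s$, so that $\sigma$ becomes a morphism
$U\to V\subset\P(W)$ for a $G$-module $W$. As $\Pic(U)=0$, it is given by a
vector $w\in W\otimes R$ without zeros on $U$.

Let $W'$ be a $G$-stable space of forms of some degree $m$ on $W$ with no common
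zero on $V$. The kernel of $W'\otimes\ko_V\to\ko_V(m)$ is an equivariant vector
bundle. Its image under $\Phi$ is trivial, and so has no $\HH^1$. Hence
evaluation at $w$ is a surjection $W'\otimes R\to R$; that is, some form in $W'$
does not vanish at $w(s)$.

Taking for $W'$ all linear forms, we get $w(s)\neq0$. So $\sigma$ extends to a
morphism to the closure $\overline V$. Taking the forms of a large degree which
vanish on $\overline V\setminus V$, we get $\sigma(s)\in V$. Finally
$\sigma(s)\in O$, since $O$ is closed in $V$ and $s$ lies in the closure of $Y$.
\end{proof}

We now turn to the general case of Theorem 1. Embed $G$ in $\GL_r$ and put
$V_1=\GL_r\times^GV$. This is a smooth locally closed subvariety of a projective
bundle over $\GL_r/G$. It is therefore quasi-projective, and by Sumihiro's
theorem it embeds equivariantly in a projective space. The field $\sigma$
induces a $V_1$-field $\sigma_1$ on $\ke_1=\ke\times^G\GL_r$, with the same
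orbit codimensions and the same isotropy groups up to conjugacy. If
$(\ke_1,\sigma_1)$ extends with unchanged image, then the inverse image of
$V\subset V_1$ is a principal $G$-bundle which gives the required extension of
$(\ke,\sigma)$. So we may assume that $G=\GL_r$.

Let $\Sigma\subset V$ be the image of $\sigma$, a constructible set. Extensions
of $(\ke,\sigma)$ are unique, so there is a largest open set $S'\subset S$ to
which the pair extends with values in $\Sigma$. Suppose that $Z'=S\setminus S'$
is not empty. Let $\zeta$ be a generic point of $Z'$; its codimension $n$ is at
least $2c+3$.

Near $\zeta$, choose a smooth morphism from $S$ to an affine space which is
\'etale on $Z'$. Its geometric generic fibre $S_K$ is smooth of dimension $n$
over an algebraically closed field $K$. A point $s\in S_K$ above $\zeta$ is
isolated in the inverse image of $Z'$. By Lemmas \ref{orbit} and \ref{local},
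applied over $K$, the pulled back pair extends across $s$ with values in
$\Sigma_K$. The homomorphism $\ko_{S,\zeta}\to\ko_{S_K,s}$ is faithfully flat.
Hence the reflexive extension of the vector bundle of $\ke$ is free at $\zeta$,
and $\sigma$ is defined over $\zeta$ with values in $\Sigma$. As $\Sigma$ is
constructible, the same holds on a neighbourhood of $\zeta$. This contradicts
the choice of $S'$, and Theorem 1 is proved.

\section{Proof of Theorem 2}

Pull $(\ke,\sigma)$ back to $\A^{n+1}\setminus0$. Since $n+1\geq2c+3$, Theorem 1
extends the result to a pair $(\overline\ke,\overline\sigma)$ over $\A^{n+1}$.
The action of $\Gm$ extends to $\overline\ke$, because $\overline\ke$ is affine
and smooth and its fibre over $0$ has codimension at least $2$. This action
commutes with $G$ and leaves $\overline\sigma$ invariant.

Choose a point $e_0$ over $0$, and define the homomorphism $\lambda$ by
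$t\cdot e_0=e_0\lambda(t)$. The modified action $t*e=(t\cdot e)\lambda(t)^{-1}$
fixes $e_0$. Suppose given a $*$-equivariant section through $e_0$ over the
$j$-th infinitesimal neighbourhood of $0$. By smoothness, its extensions to the
next neighbourhood form a nonempty affine space. The group $\Gm$ acts on this
space by affine transformations, so there is a fixed point.

In the limit we get a homomorphism $\ko(\overline\ke)\to k[[x_0,\dots,x_n]]$
which respects weights. It takes homogeneous elements to homogeneous
polynomials. Thus it defines a section $\tau:\A^{n+1}\to\overline\ke$ with
$t\cdot\tau(x)=\tau(tx)\lambda(t)$. The trivialisation $(x,g)\mapsto\tau(x)g$
and the morphism $f=\overline\sigma\circ\tau$ have the stated properties.

\section{Proof of Proposition 1.1}\label{ptop}

We give $Y$ and its closure $\overline Y\subset\Spec R$ their reduced
structures. Fix a prime $\ell\neq p$ and put $\Lambda={\mathbb Z}/\ell$.

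\vskip2mm
(I) \textit{$Y$ is connected and simply connected, and $\Pic(Y)$ is
$\ell$-divisible.}

We use a local form of the diagonal argument of Fulton, Hansen and Deligne, see
\cite{FL}. Three facts about the perverse $t$-structure are needed, all from
\cite[2.2.5, 4.1.10, 4.2.8]{BBD}: direct image under a quasi-finite morphism
preserves ${}^pD^{\geq m}$; restriction to the zero set of a function takes
${}^pD^{\geq m}$ to ${}^pD^{\geq m-1}$; the external tensor product is
$t$-exact.

Let $Y'\to Y$ be a finite \'etale cover. After replacing $S$ by an \'etale
neighbourhood of $s$, it comes from a cover $Y'_S\to Y_S$. Let $g:Y'_S\to S$ be
the natural map and $P={\rm R}g_*\Lambda$. The facts above give
$P\in{}^pD^{\geq n-c}$. Restricting $P\boxtimes P$ to the diagonal of
$S\times S$, we get $P\otimes P\in{}^pD^{\geq n-2c}$. As $n-2c\geq3$, the
cohomology of $P\otimes P$ with support in $s$ vanishes in degrees $\leq2$.

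The stalk of $P$ at $s$ is ${\rm R}\Gamma(Y',\Lambda)$, and $g$ is finite over
$S\setminus\{s\}$. So the cup product
\[
\HH^*(Y',\Lambda)\otimes\HH^*(Y',\Lambda)\longrightarrow
\HH^*(Y'\times_YY',\Lambda)
\]
is bijective in degree $0$ and injective in degree $2$. For $Y'=Y$, degree $0$
shows that $Y$ is connected. In degree $2$ the classes
$\alpha\otimes1-1\otimes\alpha$ lie in the kernel, whence
$\HH^2(Y,\Lambda)=0$. By the Kummer sequence, $\Pic(Y)$ is $\ell$-divisible.
For any connected $Y'$, degree $0$ shows that $Y'\times_YY'$ is connected, so
the cover has degree one.

\vskip2mm
(II) \textit{A line bundle $L$ on $Y$ has finite order on the normalisation of
$Y$.}

Let $\Spec B$ be a component of the normalisation of $\overline Y$. The ring $B$
is the henselisation of a local ring of a normal variety. By de Jong's theorem
\cite{dJ}, applied after blowing up the closed point, there is a projective
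alteration $\pi:X\to\Spec B$ with $X$ regular and integral whose closed fibre
$D$ is a divisor.

The map $\Pic(X)\to\Pic(X\setminus D)$ is surjective, and its kernel is
generated by the components $D_i$ of $D$. Let $\Gamma$ be the group of numerical
classes of line bundles on $D$, modulo the classes of the $\ko(D_i)$. It is
finitely generated, and restriction to $D$ defines a homomorphism
$\Pic(X\setminus D)\to\Gamma$. By (I) the image of $\pi^*L$ is divisible by all
powers of $\ell$, so it has finite order. Thus a positive power of $\pi^*L$
extends to a line bundle $L'$ on $X$ which is numerically trivial on $D$. As
$k=\Fp$, the bundle $L'|D$ has finite order. On all other fibres of $\pi$ the
bundle $L'$ is trivial.

Cascini and Tanaka \cite[Theorem 1.1]{CT} proved that, for a projective morphism
of noetherian ${\mathbb F}_p$-schemes, a line bundle which is semi-ample on
every fibre is relatively semi-ample. So a positive power of $L'$ is globally
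generated and trivial on $D$. The fibre $D$ is connected, since $B$ is
henselian. Hence this power has a section without zeros on $D$, and by
properness without zeros on $X$. It follows that a power of $L$ becomes trivial
on the punctured spectrum of the finite $B$-algebra $\Gamma(X,\ko_X)$. Since $B$
is normal, taking norms proves (II).

\vskip2mm
(III) \textit{$L$ has finite order.}

Let $\nu:\overline Y^\nu\to\overline Y$ be the normalisation. By (II) we may
assume that the pull-back of $L$ has a generator $e$. Let $\overline W$ be the
reduction of $\overline Y^\nu\times_{\overline Y}\overline Y^\nu$, and let $W$
be its part over $Y$. The ratio of the two pull-backs of $e$ is a unit $u$ on
$W$ satisfying the cocycle identity.

We claim that $u$ and $u^{-1}$ are integral over $R$. This can be checked on
each irreducible component of $\overline W$ meeting $W$. On a component of
dimension $\geq2$ it holds because $u^{\pm1}$ extend to its normalisation.

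A component of dimension $1$ lies over the closure of a closed point $y\in Y$.
Its geometric generic point is a pair $(a,b)$ of branches of the strict
henselisation of $Y$ at $y$. That local scheme is the zero set of $c$ functions
in a regular local scheme of dimension $n-1\geq c+2$. So its punctured spectrum
is connected, by Grothendieck's connectedness theorem \cite[XIII, 2.1]{SGA2}.
Hence there are branches $a=a_0,\dots,a_m=b$ such that consecutive ones meet
outside the closed point. Each $(a_i,a_{i+1})$ then lies on a component of
$\overline W$ of dimension $\geq2$. Therefore $u(a,b)=\prod_iu(a_i,a_{i+1})$ and
its inverse are integral over $R$. This proves the claim.

The ring $A\subset\ko(W)$ generated by $u$, $u^{-1}$ and the image $A_0$ of
$\ko(\overline W)$ is thus finite over $R$, and $A/A_0$ has finite length.
Choose $t$ with $\fm^tA\subset\fm A_0$. Since $k^*$ is a torsion group, a power
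of $u$ is congruent to $1$ modulo the radical of $A$. Raising it to a power of
$p$, we find $N>0$ with $u^N\in1+\fm^tA$. So $u^N$ extends to a unit
$\tilde u\in1+\fm\,\ko(\overline W)$.

The unit $\tilde u$ satisfies the cocycle identity at every point of the triple
fibre product, and hence on its perfection. Line bundles descend along finite
surjections after passing to perfections \cite[Theorem 4.1]{BS}. Therefore
$\tilde u$ defines a line bundle on the perfection of $\overline Y$ which
extends the pull-back of $L^N$. It is trivial, since that scheme is local.

For a noetherian $k$-scheme $Y_1$ with reduction $Y$, the Picard group of the
perfection of $Y$ is $\Pic(Y_1)[1/p]$. Taking $Y_1=Y$ proves (III). The same
identity then shows that every $\Pic(Y_1)$ is a torsion group, and Proposition
\ref{top} follows.

\section{Proof of the corollaries}

\begin{proof}[Proof of Corollary 1]
a) The section defines a field on the frame bundle of $E$ with values in the
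space $V=\P_d$ of effective divisors of degree $d$ on a line. All orbits of
$\GL_2$ have positive dimension, so their codimension is at most $d-1$. The
identity component of the stabiliser of $\sum m_ix_i$ stabilises $m_1x_1$. As
$m_1$ is invertible in $k$, the map $x\mapsto m_1x$ is a closed embedding.
Hence this identity component fixes $x_1$, and so lies in a Borel subgroup. Now
apply Theorem 2 with $c=d-1$.

b) The twisting line bundle and $\ke$ form a principal $(G\times\Gm)$-bundle,
and the section is a field on it with values in $V=W$. Its isotropy Lie algebras
are solvable, because they contain those for $G$ as ideals of codimension at
most one. Apply Theorem 2 with $c=\dim W$.
\end{proof}

\begin{proof}[Proof of Corollary 2]
Embed the Hilbert scheme of $\P_{r-1}$ for the polynomial $P$ equivariantly, as
a closed subscheme, in a Grassmannian $V$, and put $N=2\dim V+3$. A family as in
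the statement is a solvable $V$-field of level $\leq\dim V$ on the frame bundle
of $E$, with values in the Hilbert scheme. So a) follows from Theorem 1.

For b), take $\lambda$ and $f$ as in Theorem 2. The point $f(0)$ is fixed by
$\lambda$, and by Theorem 1 it represents a fibre of the family. If $\lambda$ is
trivial in $\PGL_r$, then $f(x)=f(tx)$ for all $t\neq0$. In that case $f$ is
constant, and so is the family.
\end{proof}

\end{document}
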